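\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dp}{\Delta_p}
\newcommand{\uH}{\overline H}
\newcommand{\lH}{\underline H}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}
\newcommand{\topic}[1]{\par\medskip\noindent\textbf{#1}}

\title[A series test for soda-can domains]{A series test for the regularity of soda-can domains for the $p$-parabolic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the origin to be regular for the $p$-parabolic equation in
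\[
\Theta_\varphi=\{(x,t)\in\R^n\times\R:|x|<1,\ 0<-t<\varphi(x)\}
\]
when the holes $\{\varphi\le s\}$ are comparable to symmetric convex bodies. The holes may have any eccentricity and may shrink at any rate, and all $p>1$ are allowed. The condition involves only volumes of neighborhoods of the holes. It contains the classification of $\varphi=\theta|x|^l$ by Avelin and Parviainen. It also covers the range $1<p\le2n/(n+1)$ excluded from their Wiener criterion, and we show that the capacity form of that criterion is false there. For round holes and $p=2n/(n+1)$, the transition occurs at $\varphi=|x|^p\log\log(1/|x|)$.
\end{abstract}

\keywords{boundary regularity, integral test, Perron method, $p$-parabolic equation, soda-can domain, Wolff potential}
\subjclass[2020]{Primary 35K92; Secondary 31C45, 35K20, 35K67}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem for the $p$-parabolic equation
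\begin{equation}\label{eq:pde}
\partial_tu=\Dp u:=\operatorname{div}(|\nabla u|^{p-2}\nabla u),\qquad 1<p<\infty,
\end{equation}
in subsets of $\R^n\times\R$, $n\ge2$, with a hole that shrinks to a point. We ask whether that point is regular, that is, whether Perron solutions attain all continuous boundary data there.

Regularity is equivalent to the existence of a family of barriers \cite[Theorem~3.3]{BBGP15}, and for holes of power type the problem can be settled with explicit functions. Bj\"orn--Bj\"orn \cite{BB26} and Avelin--Parviainen \cite{AP26a} did this for the soda cans $\{0<-t<\theta|x|^l<\theta\}$. Put $p_*=2n/(n+1)$. By \cite[Theorem~1.1]{AP26a}, the origin is regular exactly when
\begin{equation}\label{eq:old}
l>p,\qquad\text{or}\qquad l=p\ge p_*,\qquad\text{or}\qquad p\ge n.
\end{equation}

Powers of $|x|$ are too coarse to locate the transition, and they say nothing about the shape of the hole. We therefore take a continuous function $\varphi:\overline B_1\to[0,\infty)$ that vanishes exactly at the origin, and consider
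\[
\Theta_\varphi=\{(x,t):|x|<1,\ 0<-t<\varphi(x)\}.
\]
The hole at time $-s$ is $E(s)=\{x\in\overline B_1:\varphi(x)\le s\}$. By a \emph{body} we mean a compact convex set $F=-F\subset\R^n$ with nonempty interior. Writing $s_j=2^{-j}$, we assume that there are bodies $F_1\supset F_2\supset\cdots$ and a constant $\Lambda\ge1$ such that
\begin{equation}\label{eq:hyp}
F_j\subset E(s_j)\subset\Lambda F_j\qquad\text{for all }j.
\end{equation}
This holds, for example, whenever $\varphi$ is even and has convex sublevel sets.

\subsection{Main results}

Throughout, $q=1/(p-1)$. For a body $F$ and $r>0$, define
\begin{equation}\label{eq:defs}
\begin{gathered}
V(r)=|F+\overline B_r|,\qquad \psi(r)=\Bigl(\frac{r^p}{V(r)}\Bigr)^{q},\qquad I(r)=\int_0^r\psi(\rho)\frac{d\rho}\rho,\\
\gamma(r)=\frac{\psi(r)}{I(r)},\qquad T(r)=\int_0^r\gamma(\rho)^{2-p}\rho^{p-1}\,d\rho .
\end{gathered}
\end{equation}
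One may think of $\gamma(r)$ as the strength of the hole at distance $r$, and of $T(r)$ as the time for which this strength survives after the hole is removed. A subscript $j$ refers to the body $F_j$. For $K>0$, set
\begin{equation}\label{eq:omega}
\omega_j(K)=\gamma_j(r_j),\qquad\text{where}\quad T_j(r_j)=Ks_j .
\end{equation}
If the last equation has no solution, we put $r_j=\infty$ and $\omega_j(K)=0$.

\begin{theorem}[Series test]\label{thm:main}
Let $1<p\le n$ and assume \eqref{eq:hyp}. The origin is a regular boundary point of $\Theta_\varphi$ if and only if
\[
\sum_{j=1}^\infty\omega_j(K)=\infty\qquad\text{for every }K>0.
\]
\end{theorem}

For $p>n$ no test is needed. The functions $j|x|^{(p-n)q}$ form a barrier family, so the origin is always regular.

For round holes the test takes four different forms.

\begin{corollary}[Round holes]\label{cor:round}
Let $\varphi$ be a nondecreasing function of $|x|$. Write $E(s)=\overline B_{\zeta(s)}$ and $z(s)=s/\zeta(s)^p$. Then regularity of the origin is equivalent to the following condition.
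\begin{enumerate}[label=\textup{(\alph*)},itemsep=4pt]
\item For $1<p<p_*$: \quad $\displaystyle\liminf_{s\to0}z(s)=0$.
\item For $p=p_*$: \quad $\displaystyle\int_0^1e^{-Kz(s)}\frac{ds}s=\infty$ for every $K>0$.
\item For $p_*<p<n$: \quad $\displaystyle\int_0^1(1+z(s))^{-\frac{n-p}{\lambda}}\frac{ds}s=\infty$, where $\lambda=n(p-2)+p$.
\item For $p=n$: \quad $\displaystyle\int_0^1\frac{ds}{s\log(2+z(s))}=\infty$.
\end{enumerate}
\end{corollary}

For $\varphi=\theta|x|^l$ we have $z(s)=cs^{1-p/l}$ for small $s$, and we recover \eqref{eq:old}. Part (a) shows that for $p<p_*$ the origin is regular as soon as $\varphi(x)=o(|x|^p)$. By part (b), if $p=p_*$ and
\begin{equation}\label{eq:loglog}
\varphi(x)=|x|^p\Bigl(\log\log\frac1{|x|}\Bigr)^\alpha\qquad\text{near }x=0,
\end{equation}
then the origin is regular precisely for $\alpha<1$.

Theorem~\ref{thm:main} also allows a different power in each direction.

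\begin{corollary}[Anisotropic powers]\label{cor:aniso}
Let $p>1$ and $\varphi(x)=\theta\sum_{i=1}^n|x_i|^{l_i}$ with $\theta,l_i>0$. Put $k_0=\#\{i:l_i<p\}$ and $k_1=\#\{i:l_i\le p\}$. The origin is regular if and only if
\[
p\ge k_0\qquad\text{and}\qquad p\ge\frac{2k_1}{k_1+1}.
\]
\end{corollary}

Our last result concerns the intrinsic Wiener criterion of Avelin--Parviainen \cite[Theorem~1.2]{AP26b}. Let $\Theta\subset\R^{n+1}$ be bounded and open with $0\in\partial\Theta$, and fix $L>4$ and $C_*,a>0$. Let $\Omega_a(j)$ be the supremum of those $h\in(0,a]$ for which
\begin{equation}\label{eq:AP}
\capa_a\bigl((\overline B_r\times[-4s_j,-2s_j])\setminus\Theta,\ B_{8Lr}\times(-5s_j,s_j)\bigr)>C_*hr^n,
\qquad h^{2-p}r^p=s_j,
\end{equation}
with $\sup\emptyset=0$. Here $\capa_a$ is the parabolic capacity at height $a$, recalled in Section~\ref{sec:fail}. Their theorem says that if $p>p_*$ and $p\ne2$, then for suitable $L$ and $C_*$ the origin is regular if and only if $\sum_j\Omega_a(j)=\infty$ for every $a>0$. The restriction $p>p_*$ cannot be relaxed.

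\begin{proposition}[Failure of the capacity criterion for $p\le p_*$]\label{prop:fail}
Let $L>4$ and $C_*>0$ be arbitrary. If $p=p_*$, there is a domain for which the origin is regular and $\sum_j\Omega_a(j)<\infty$ for every $a>0$. If $1<p<p_*$, there is a domain for which the origin is irregular and $\sum_j\Omega_a(j)=\infty$ for every $a>0$.
\end{proposition}

\subsection{Background}

For the heat equation, Lanconelli \cite{Lan73} and Evans--Gariepy \cite{EG82} characterized regular points by a capacity series. When $p=2$, parts (c) and (d) of Corollary~\ref{cor:round} correspond to the tests of Dvoretzky--Erd\H os \cite{DE51} and Spitzer \cite{Sp58} for the rate of escape of Brownian motion. Bj\"orn--Bj\"orn \cite{BB26} characterize round soda cans of general profile for $p=2$ and $n\ge3$.

For $p\ne2$, the Perron method is developed in Kilpel\"ainen--Lindqvist \cite{KL96} and Bj\"orn--Bj\"orn--Gianazza--Parviainen \cite{BBGP15}. These papers reduce lateral regularity in cylinders to the elliptic problem, whose Wiener criterion was completed by Kilpel\"ainen--Mal\'y \cite{KM94}. Gianazza--Liao \cite{GL22} give a boundary estimate in cylinders for $p\le p_*$.

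Besides \cite{AP26a}, the closest work is \cite{AP26b}. It treats arbitrary domains for $p>p_*$, $p\ne2$, both by \eqref{eq:AP} and by a series of parabolic potentials. Its examples include logarithmically shrinking tubes, so we claim no priority for logarithmic profiles in Corollary~\ref{cor:round}(c). In that range, what Theorem~\ref{thm:main} adds is an explicit answer for all holes satisfying \eqref{eq:hyp}, with no parabolic capacity left to estimate. For $p\le p_*$, we know of no earlier necessary and sufficient condition for shrinking holes beyond the power case. We do not obtain a criterion for arbitrary domains in this range. The proof of Theorem~\ref{thm:main} uses no result from \cite{AP26a} or \cite{AP26b}.

\subsection{Ideas of the proofs}

Eccentric holes rule out radial barriers, and the parabolic Harnack inequality fails for $p\le p_*$. We work instead with functions that decrease in time and are $p$-superharmonic in space. Their time slices can be estimated by the elliptic Wolff potentials of \cite{KM94}.

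\topic{Irregularity.} If $-\Dp\tilde f\ge q(f-\ell)_+/s$, then $\ell+(s/t)^q\tilde f$ is a supersolution of \eqref{eq:pde} wherever it lies below $f$. Thus a stationary upper bound $f$ can be exchanged for $\ell+\tilde f$ in time $s$. We make one exchange in each dyadic time interval. Convergence of the series allows us to choose summable levels $\ell$. The iteration of Wolff potentials resembles the one used by Phuc--Verbitsky \cite{PV08} for Lane--Emden equations.

\topic{Regularity.} We let an elliptic potential of the hole evolve after its source is switched off. By $L^1$-contraction, it needs a time comparable to $T(r)$ to lose a fixed part of its mass. The supersolution above shows that it does lose this mass in a comparable time. At some intermediate time $-\Dp v=-\partial_tv$ is therefore large, and the lower Wolff estimate gives positivity in $B_r$. We then add these gains at a fixed small height, as in the sufficiency proof of \cite{AP26b}.

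\topic{Organization.} Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:irr} proves irregularity. Section~\ref{sec:reg} proves regularity and concludes the proof of Theorem~\ref{thm:main}. The corollaries and Proposition~\ref{prop:fail} are proved in Section~\ref{sec:examples}. Two lemmas from Section~\ref{sec:prelim} are proved in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:prelim}

From now on $1<p\le n$, unless stated otherwise. Constants $c,C>0$ depend only on $n$ and $p$ unless more is indicated, and $A\approx B$ means $cA\le B\le CA$.

A continuous weak solution of \eqref{eq:pde} is called $p$-parabolic. We use $p$-superparabolic and $p$-subparabolic functions in the sense of \cite[Section~2]{BBGP15}. In particular, continuous weak supersolutions are $p$-superparabolic. For a bounded open set $\Theta$ and $g\in C(\partial\Theta)$, the class $\mathcal L_g$ consists of the $p$-subparabolic functions that are bounded above and have upper limit at most $g$ at each boundary point. The Perron solutions are $\lH g=\sup\mathcal L_g$ and $\uH g=-\lH(-g)$, and $\lH g\le\uH g$. A point $\xi_0\in\partial\Theta$ is regular if $\lH g(\xi)\to g(\xi_0)$ as $\xi\to\xi_0$ for every $g$. This property is local \cite[Section~3]{BBGP15}.

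The next proposition combines \cite[Theorem~2.4 and Lemma~2.9]{BBGP15}.

\begin{proposition}[Comparison and pasting]\label{prop:comp}
Let $v$ be $p$-subparabolic in a bounded open set $\Theta$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w$ is $p$-superparabolic in $\Theta$ and $\infty\ne\limsup v\le\liminf w\ne-\infty$ at all boundary points with $t<0$, then $v\le w$ in $\Theta\cap\{t<0\}$.
\item Let $\tilde v$ be $p$-subparabolic in an open set $U\subset\Theta$. The function equal to $\max\{v,\tilde v\}$ in $U$ and to $v$ elsewhere is $p$-subparabolic if it is upper semicontinuous.
\end{enumerate}
\end{proposition}

For a bounded function $\nu\ge0$ on $\R^n$, put
\[
W^R\nu(x)=\int_0^R\Bigl(\rho^{p-n}\int_{B(x,\rho)}\nu\Bigr)^q\frac{d\rho}\rho,
\qquad
Y^R\nu=\sup_{x\in\R^n}\Bigl(R^{p-n}\int_{B(x,R)}\nu\Bigr)^q .
\]
If $f\ge0$ is a continuous weak solution of $-\Dp f=\nu$ in $B(x,3R)$, then by \cite[Theorem~1.6]{KM94},
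\begin{equation}\label{eq:KM}
cW^R\nu(x)\le f(x)\le C\inf_{B(x,R)}f+CW^{2R}\nu(x).
\end{equation}

Let $D$ be a ball or a slab, and let $\nu\ge0$ be bounded, have bounded support and positive integral, and vanish outside $D$. The \emph{potential of $\nu$ in $D$} is the solution $f\in W_0^{1,p}(D)$ of $-\Dp f=\nu$, extended by zero. It is continuous on $\R^n$ and positive in $D$. When $D$ is a ball, testing with $\min\{f,k\}$ and using the Poincar\'e inequality gives
\begin{equation}\label{eq:weak}
|\{f\ge k\}|\le C_Dk^{1-p}\|\nu\|_1,\qquad k>0.
\end{equation}

\begin{lemma}[Potentials in balls and slabs]\label{lem:slab}
Suppose either that $D=B_{10R}$, or that $p\ge2$, $D=\{|x\cdot e|<10R\}$ for a unit vector $e$, and $\nu$ is supported in $\{|x\cdot e|\le4R\}$. Then the potential $f$ of $\nu$ in $D$ satisfies
\[
f\le C(W^R\nu+Y^R\nu)\qquad\text{in }\R^n.
\]
\end{lemma}

For a body $F$, write $d(x)=\operatorname{dist}(x,F)$, $F^\sigma=\{d\le\sigma\}$ and $V(0)=|F|$. By Steiner's formula \cite{Sch14}, $V$ is a polynomial of degree $n$ with nonnegative coefficients. Hence, for $0<\theta\le1$,
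\begin{equation}\label{eq:doubling}
\theta^nV(r)\le V(\theta r)\le V(r),\qquad \theta^{pq}\psi(r)\le\psi(\theta r)\le\theta^{-(n-p)q}\psi(r).
\end{equation}
In addition to \eqref{eq:defs}, we use
\begin{align*}
M(r)&=\int_{\R^n}\bigl(I(r)-I(d(x))\bigr)_+dx=\int_0^rV(\rho)\psi(\rho)\frac{d\rho}\rho=\int_0^r\psi(\rho)^{2-p}\rho^{p-1}d\rho,\\
G^R(\sigma)&=\bigl(I(R)-I(\sigma)\bigr)_++\psi(R).
\end{align*}

\begin{lemma}[Estimates for bodies]\label{lem:body}
Let $F$ be a body.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item For $\rho>0$, $0\le\sigma\le\rho$ and $x\in\R^n$,
\[
|F^\sigma\cap B(x,\rho)|\le|F^\sigma\cap B_\rho|\approx\rho^nV(\sigma)/V(\rho).
\]
\item The function $\gamma$ is nonincreasing, $\gamma\le pq$, and $\gamma(r)\le C\gamma(2r)$.
\item If $\tilde F\subset F$ is a body, then $\psi(\sigma)/\psi(r)\le C\tilde\psi(\sigma)/\tilde\psi(r)$ for $\sigma\le r$, and $\tilde\gamma\le C\gamma$.
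\item If $p<2$, there is $\gamma_0=\gamma_0(n,p)>0$ such that $\gamma(r)<\gamma_0$ implies $\psi(\rho)\le C(r/\rho)^{(2-p)q}\psi(r)$ for all $\rho\ge r$.
\item $T\approx MI^{p-2}$. Moreover, $\gamma(r)^{2-p}r^p\le pT(r)$ if $p<2$, and $\gamma(r)^{2-p}r^p\approx T(r)$ if $p\ge2$.
\item There is $\beta=\beta(n,p)>0$ such that
\[
|\{G^R(d)>X\psi(R)\}|\le CV(R)X^{1-p-\beta}\qquad\text{for }X\ge1.
\]
\end{enumerate}
\end{lemma}

Lemmas~\ref{lem:slab} and~\ref{lem:body} are proved in Appendix~\ref{app}. Under dilation of the body,
\begin{equation}\label{eq:scale}
\gamma_{\theta F}(\theta r)=\gamma_F(r),\qquad T_{\theta F}(\theta r)=\theta^pT_F(r),\qquad\theta>0.
\end{equation}

We say that $\nu\ge0$ is \emph{adapted} to $F$ if it is a bounded nonincreasing function of $d$ with bounded support. The potential of such a source is controlled by its total mass.

\begin{lemma}[Adapted sources]\label{lem:adapted}
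If $\nu$ is adapted to $F$, then
\[
\int_{B(x,\rho)}\nu\le\frac{C\|\nu\|_1\rho^n}{V(\rho+d(x))},
\qquad
W^R\nu(x)+Y^R\nu\le C\|\nu\|_1^q\,G^R(d(x)).
\]
\end{lemma}

\begin{proof}
By the layer-cake formula, it suffices to prove the first inequality for $\nu=\mathbf 1_{F^\sigma}$. We have
\[
|F^\sigma\cap B(x,\rho)|\le C\rho^nV(\sigma)/V(\max\{\rho,\sigma\}),
\]
by Lemma~\ref{lem:body}(a) if $\sigma\le\rho$, and trivially otherwise. If the intersection is nonempty, then $\rho+d(x)\le3\max\{\rho,\sigma\}$, and \eqref{eq:doubling} gives the claim.

It follows that $Y^R\nu\le C\|\nu\|_1^q\psi(R)$ and
\[
W^R\nu(x)\le C\|\nu\|_1^q\int_0^R\frac{\rho^{pq-1}\,d\rho}{V(\rho+d(x))^q}.
\]
If $d(x)\ge R$, the integral is at most $\psi(R)$. If $d(x)<R$, then, since $pq>1$, it is at most $I(2R)-I(d(x))\le CG^R(d(x))$.
\end{proof}

\section{Irregularity when the series converges}\label{sec:irr}

\begin{theorem}[Irregularity]\label{thm:irr}
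Assume \eqref{eq:hyp}, and suppose that $\sum_j\omega_j(K)<\infty$ for some $K>0$. Then the origin is an irregular boundary point of $\Theta_\varphi$.
\end{theorem}

We first reduce the theorem to a sequence of elliptic inequalities, and then solve them.

\subsection{Reduction to elliptic inequalities}

\begin{lemma}\label{lem:scheme}
Let $a>0$. For $j\ge J$, let $\ell_j\ge0$, and let $f_j\in C(\R^n)\cap W^{1,p}(\R^n)$ be positive in an open set $D_j$ and zero elsewhere. Suppose that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $f_j\ge a$ on $E(s_j)$;
\item $\{f_j>\ell_j\}\subset D_{j+1}$, and $-\Dp f_{j+1}\ge q(f_j-\ell_j)_+/s_{j+2}$ weakly in $D_{j+1}$;
\item $\sum_j\ell_j<\infty$, and $f_j\to0$ in measure on $B_1$.
\end{enumerate}
Then the origin is an irregular boundary point of $\Theta_\varphi$.
\end{lemma}

\begin{proof}
Increase $J$ so that $\sum_{j\ge J}\ell_j\le a/2$, and put $b_j=\sum_{J\le i<j}\ell_i$. Choose $\delta\in(0,1)$ with $\overline B_\delta\subset E(s_J)$. By locality we may work in $\Theta=\Theta_\varphi\cap\{|x|<\delta\}$. Let $g=a(1-|x|/\delta)$ on $\partial\Theta$, and let $v\in\mathcal L_g$. Then $v\le a$ by comparison. We claim that
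\begin{equation}\label{eq:ind}
v\le b_j+f_j\qquad\text{in }\Theta\cap\{t>-s_{j+1}\}.
\end{equation}
For $j=J$ this follows from (i). Assume it for some $j$. For $t>-s_{j+1}$, set
\[
\chi(t)=\max\Bigl\{1,\Bigl(\frac{s_{j+2}}{t+s_{j+1}}\Bigr)^q\Bigr\},\qquad w=b_{j+1}+\chi f_{j+1},
\]
and consider the open set
\[
U=\{(x,t)\in\Theta:t>-s_{j+1},\ \chi(t)f_{j+1}(x)<f_j(x)-\ell_j\}.
\]
Points of $U$ have $x\in D_{j+1}$. In $U\cap\{t<-s_{j+2}\}$, condition (ii) gives
\[
\partial_tw-\Dp w\ge\frac q{t+s_{j+1}}\bigl(-\chi f_{j+1}+f_j-\ell_j\bigr)\ge0
\]
in the weak sense. For $t\ge-s_{j+2}$ we have $\chi=1$ and $-\Dp w\ge0$. Since $\chi$ is locally Lipschitz, $w$ is a continuous weak supersolution in $U$.

Let $(x,t)\in\partial U$ with $t<0$. We check that $\limsup v\le\liminf w$ at this point, with limits taken within $U$.

If $t=-s_{j+1}$, then $f_{j+1}(x)=0$, because $\chi f_{j+1}$ is bounded in $U$. Hence $f_j(x)\le\ell_j$ by (ii), and \eqref{eq:ind} gives $\limsup v\le b_{j+1}\le\liminf w$.

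If $t>-s_{j+1}$ and $(x,t)\in\Theta$, then $w(x,t)=b_j+f_j(x)$, and \eqref{eq:ind} applies again.

If $t>-s_{j+1}$ and $(x,t)\in\partial\Theta$, there are two possibilities. Either $|x|=\delta$ and $\limsup v\le0$, or $\varphi(x)=-t$. In the second case $x\in E(s_{j+1})$, so $w(x,t)\ge a$.

Proposition~\ref{prop:comp}(a) now gives $v\le w$ in $U$. In the rest of $\Theta\cap\{t>-s_{j+1}\}$ we have $v\le b_j+f_j\le w$. This proves \eqref{eq:ind} for $j+1$.

By (iii), there are points $x\ne0$ arbitrarily close to $0$ such that $f_j(x)<a/4$ for some $j$. For $t<0$ close enough to zero, $(x,t)\in\Theta$, and \eqref{eq:ind} gives $\lH g(x,t)\le3a/4$. Since $g(0,0)=a$, the origin is irregular.
\end{proof}

\subsection{Construction of the elliptic supersolutions}

The source of $f_j$ will consist of one term for the current hole and a geometrically small remainder from each earlier hole.

\begin{proof}[Proof of Theorem~\ref{thm:irr}]
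Replace $F_j$ by $2\Lambda F_j$ and $K$ by $(2\Lambda)^pK$. By \eqref{eq:scale} the terms $\omega_j=\omega_j(K)$ do not change, and now $E(s_j)\subset\frac12F_j$. The diameters of the $F_j$ tend to zero. We consider indices $J\le i\le j$ with $J$ large, and always write $k=j-i$.

\step{Step 1: The sources.}
We shall choose $a>0$, $\eps\in(0,\frac12)$, radii $R_j>0$ and levels $\ell_{ij}$. With constants $C_0,C_1$ depending only on $n$ and $p$, define $m_i$ and $A_{ij}$ by
\[
m_i^q=\frac{C_0a}{I_i(R_i)},\qquad A_{ij}=C_1(2\eps)^{kq}m_i^q .
\]
The levels will satisfy $\ell_{ij}\ge A_{ij}\psi_i(R_j)$. Set
\[
\nu_{ii}=\frac{m_i}{|F_i|}\mathbf 1_{F_i},\qquad
\nu_{i,j+1}=\frac q{s_{j+2}}\bigl(A_{ij}G_i^{R_j}(d_i)-\ell_{ij}\bigr)_+ .
\]
These functions are adapted to $F_i$, and $\nu_{i,j+1}$ is supported in $\{d_i\le R_j\}$. Put $\nu_j=\sum_{i=J}^j\nu_{ij}$ and $\ell_j=\sum_{i=J}^j\ell_{ij}$. In Steps 2 and 3 we arrange that
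\begin{enumerate}[label=(\Alph*)]
\item $\|\nu_{ij}\|_1\le\eps^km_i$;
\item each $\nu_j$ satisfies the assumptions of Lemma~\ref{lem:slab} with $R=R_j$ and some $D=D_j$;
\item $\sum_j\ell_j<\infty$, and the potentials $f_j$ of $\nu_j$ in $D_j$ tend to zero in measure on $B_1$.
\end{enumerate}
We also arrange that $B(x,3R_j)\subset D_j$ for $x\in F_j$.

Suppose that this has been done. For $x\in\frac12F_j$, convexity gives $x+\frac12(F_j\cap B_\rho)\subset F_j\cap B(x,\rho)$. Thus $\int_{B(x,\rho)}\nu_{jj}\ge cm_j\rho^n/V_j(\rho)$ by Lemma~\ref{lem:body}(a), and \eqref{eq:KM} yields
\[
f_j(x)\ge cm_j^qI_j(R_j)=cC_0a .
\]
We fix $C_0=1/c$ and obtain (i) of Lemma~\ref{lem:scheme}.

For nonnegative numbers $x_k$ we have $(\sum_{k\ge0}x_k)^q\le2^q\sum_{k\ge0}(2^kx_k)^q$. Together with (A) and Lemmas~\ref{lem:slab} and~\ref{lem:adapted}, this gives
\[
f_j\le C\sum_{i=J}^j2^{kq}\bigl(W^{R_j}\nu_{ij}+Y^{R_j}\nu_{ij}\bigr)\le\sum_{i=J}^jA_{ij}G_i^{R_j}(d_i)
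\]
for a suitable $C_1$. Hence $q(f_j-\ell_j)_+/s_{j+2}\le\nu_{j+1}$ everywhere, which proves (ii). Condition (iii) is (C), so Lemma~\ref{lem:scheme} gives irregularity.

\step{Step 2: Choice of parameters for $1<p<2$.}
Take $R_j=1$ and $D_j=B_{10}$, and assume $F_J\subset B_1$. Put
\[
\rho_i=\min\{r_i,1\},\qquad \ell_{ij}=A_{ij}G_i^1(\rho_i).
\]
Then (B) holds and $\|\nu_{i,j+1}\|_1=qA_{ij}M_i(\rho_i)/s_{j+2}$. By Lemma~\ref{lem:body}(e),
\[
m_i^{q-1}M_i(\rho_i)=(C_0a)^{2-p}I_i(1)^{p-2}M_i(\rho_i)\le Ca^{2-p}T_i(\rho_i)\le CKa^{2-p}s_i .
\]
Since $s_i/s_{j+2}=2^{k+2}$, it follows that
\[
\|\nu_{i,j+1}\|_1\le CKa^{2-p}(2^{1+q}\eps^{q-1})^k\eps^km_i .
\]
Here $q>1$. Choose $\eps$ with $2^{1+q}\eps^{q-1}\le1$, and then $a$ with $CKa^{2-p}\le\eps$. This proves (A).

If $r_i\le1$, then $\gamma_i(\rho_i)=\omega_i$. Otherwise $\gamma_i(\rho_i)^{2-p}\le pT_i(1)\le pKs_i$. Thus $\sum_i\gamma_i(\rho_i)<\infty$. For large $J$, Lemma~\ref{lem:body}(d) therefore gives $G_i^1(\rho_i)\le C\psi_i(\rho_i)$, so
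\[
\ell_{ij}\le Ca(2\eps)^{kq}\gamma_i(\rho_i),\qquad \sum_j\ell_j<\infty .
\]
Finally, $\psi_i(1)\ge c$ implies $m_i^q\le Ca\gamma_i(1)\to0$. Then $\|\nu_j\|_1\to0$ by (A), and \eqref{eq:weak} completes the proof of (C).

\step{Step 3: Choice of parameters for $2\le p\le n$.}
Here constants may also depend on $K$. Take $a=1$ and
\[
w_j=\sum_{i\ge1}2^{-|i-j|/p}\omega_i,\qquad R_j^p=s_jw_j^{p-2},\qquad \ell_{ij}=N2^{-k}w_j,
\]
where $N\ge1$ is to be chosen. We have $\omega_j\le w_j$, $\sum_jw_j<\infty$ and $2^{-1/p}\le w_{j+1}/w_j\le2^{1/p}$. Consequently $\sum_j\ell_j<\infty$, $R_j/2\le R_{j+1}\le R_j$ and $R_j\to0$. By Lemma~\ref{lem:body}(e), $r_j$ is finite and $r_j^p\approx s_j\omega_j^{p-2}\le R_j^p$. Lemma~\ref{lem:body}(b) then gives
\begin{equation}\label{eq:gw}
\gamma_j(R_j)\le Cw_j .
\end{equation}

Let $y=A_{ij}\psi_i(R_j)$. By \eqref{eq:doubling}, \eqref{eq:gw} and $w_i\le2^{kq}w_j$,
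\[
y\le C(2\eps)^{kq}2^{k(n-p)q}\gamma_i(R_i)\le C(2^n\eps)^{kq}w_j .
\]
Choose $\eps$ so that $2^{p-1}\bigl(2(2^n\eps)^q\bigr)^\beta\le1$. Then
\begin{equation}\label{eq:ratio}
(y/\ell_{ij})^\beta\le CN^{-\beta}2^{-k(p-1)},
\end{equation}
and in particular $\ell_{ij}\ge y$ for large $N$, as required. Integrating Lemma~\ref{lem:body}(f) over $X\ge\ell_{ij}/y$ gives
\[
\|\nu_{i,j+1}\|_1\le\frac C{s_j}\,yV_i(R_j)\Bigl(\frac y{\ell_{ij}}\Bigr)^{p-2+\beta}.
\]
Now $y^{p-1}V_i(R_j)=A_{ij}^{p-1}R_j^p=C_1^{p-1}(2\eps)^km_is_jw_j^{p-2}$. With \eqref{eq:ratio} we obtain
\[
\|\nu_{i,j+1}\|_1\le C(2\eps)^km_i\Bigl(\frac{w_j}{\ell_{ij}}\Bigr)^{p-2}\Bigl(\frac y{\ell_{ij}}\Bigr)^\beta\le CN^{-\beta}\eps^km_i .
\]
For large $N$ this proves (A).

It remains to find the slabs. A body that does not contain $\overline B_R$ lies in some slab $\{|x\cdot e|\le R\}$, by separation and symmetry. A body that does contain $\overline B_R$ satisfies $V(R)\le2^nV(0)$, and hence $\gamma(R)\ge c$. By \eqref{eq:gw}, we may thus take $J$ so large that $F_j\not\supset\overline B_{R_j}$ for all $j\ge J$. This gives (B) for $\nu_J$.

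If $i\le j$ and $\nu_{i,j+1}\not\equiv0$, then $\nu_{i,j+1}>0$ on $F_i$. Lemma~\ref{lem:body}(f) and \eqref{eq:ratio} then give $V_i(0)<2^{-n}V_i(R_j)$, provided $N$ is large. Hence $F_i\not\supset\overline B_{R_j}$. The same is true of $F_{j+1}$. Since the bodies are nested, all those that contribute to $\nu_{j+1}$ lie in a single slab $\{|x\cdot e|\le R_j\}$. On the support of $\nu_{j+1}$ we therefore have $|x\cdot e|\le2R_j\le4R_{j+1}$. This proves (B), and shows that $B(x,3R_j)\subset D_j$ for $x\in F_j$. The widths of the slabs $D_j$ tend to zero, so (C) holds as well.
\end{proof}

\section{Regularity when the series diverges}\label{sec:reg}

\subsection{The lifetime of a potential}

\begin{lemma}\label{lem:life}
There is $c_*=c_*(n,p)>0$ with the following property. For every body $F$ and all $a,r>0$, there is a continuous function $v:\overline B_{10r}\times\R\to[0,a]$ that vanishes for $|x|=10r$, is $p$-parabolic in $(B_{10r}\times\R)\setminus(F\times(-\infty,0])$, and satisfies
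\[
v(x,t)\ge c_*a\gamma(r)\qquad\text{for }|x|\le r,\quad t\le c_*a^{2-p}T(r).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The initial function.}
Let $B=B_{10r}$. With a small constant $c_1$, define $m$, $\mu$ and $\tau$ by
\[
m^q=\frac{c_1a}{I(r)},\qquad \mu=\frac{mr^n}{V(r)},\qquad \tau=m^{q-1}M(r).
\]
Let $v_0$ be the potential in $B$ of $\nu=m\mathbf 1_{F\cap B_r}/|F|$. Lemma~\ref{lem:body}(a) gives $\|\nu\|_1\le C\mu$. Since $\nu$ lies below an adapted source of mass $m$, Lemmas~\ref{lem:slab} and~\ref{lem:adapted} give
\begin{equation}\label{eq:v0}
v_0\le Cm^q\widetilde G,\qquad \widetilde G:=G^r(d)\mathbf 1_{\{d\le10r\}}.
\end{equation}
As $G^r\le CI(r)$, we can fix $c_1$ so that $v_0\le a$. Lemma~\ref{lem:body}(e) then gives $\tau\approx a^{2-p}T(r)$.

Let $\rho\le r$ and $x\in\frac12(F^\rho\cap B_r)$, and let $x'$ be the point of $F$ nearest to $2x$. Then $|x'|\le|2x|<r$ and $|x'-2x|\le\rho$, so
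\[
\tfrac12x'+\tfrac12(F\cap B_\rho)\subset F\cap B_r\cap B(x,\rho).
\]
By Lemma~\ref{lem:body}(a), $\int_{B(x,\rho)}\nu\ge cm\rho^n/V(\rho)$, and the set of these $x$ has measure at least $cr^nV(\rho)/V(r)$. Integrating the lower bound in \eqref{eq:KM}, we find
\begin{equation}\label{eq:mass0}
\int_{B_r}v_0\ge cm^q\frac{r^n}{V(r)}\int_0^rV(\rho)\psi(\rho)\frac{d\rho}\rho=c\mu\tau .
\end{equation}

\step{Step 2: The flow.}
For $t>0$, let $v$ solve \eqref{eq:pde} in $B$ with zero lateral values and initial value $v_0$. We use the standard properties of this flow \cite{Br73,BC91}. It preserves order and is a contraction in $L^1$ and $L^\infty$. Since $\Dp v_0=-\nu$ is bounded, the equation holds in $L^2(B)$ for almost every $t$, and
\begin{equation}\label{eq:lip}
\|v(t)-v(t')\|_{L^\sigma}\le|t-t'|\,\|\nu\|_{L^\sigma},\qquad\sigma=1,\infty .
\end{equation}
In particular $\Dp v(t)$ is uniformly bounded. Elliptic H\"older estimates and \eqref{eq:lip} show that $v$ is continuous on $\overline B\times[0,\infty)$.

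As $v_0$ is a stationary supersolution, $0\le v\le v_0$. Order preservation then implies that $v$ is nonincreasing in time. We put $v(t)=v_0$ for $t\le0$. Then $\partial_tv-\Dp v=\nu\mathbf 1_{\{t<0\}}$, so $v$ is $p$-parabolic in the required set.

\step{Step 3: Loss of mass.}
By \eqref{eq:mass0} and \eqref{eq:lip}, there are constants $c_2,c_3>0$ such that
\begin{equation}\label{eq:t1}
\int_{B_r}v(t_1)\ge2c_3\mu\tau,\qquad t_1=c_2\tau .
\end{equation}
Let $f$ be the potential of $v_0$ in $B$, and set $w=(q/t)^qf$. Then $\partial_tw-\Dp w=(q/t)(v_0-w)$. Testing the difference of the equations for $v$ and $w$ with $(v-w)_+$ gives
\[
\frac12\frac d{dt}\int_B(v-w)_+^2\le-\frac qt\int_B(v_0-w)(v-w)_+\le0 .
\]
Since $f>0$ in $B$, the integral on the left tends to zero as $t\downarrow0$. Hence $v\le w$ for $t>0$.

The function $\widetilde G$ is adapted, and $\|\widetilde G\|_1=M(r)+\psi(r)V(10r)\le CM(r)$ by \eqref{eq:doubling}. Thus \eqref{eq:v0} and Lemmas~\ref{lem:slab} and~\ref{lem:adapted} give
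\[
f\le C(m^qM(r))^q\widetilde G=C(m\tau)^q\widetilde G,\qquad \int_{B_r}\widetilde G\le\frac{CM(r)r^n}{V(r)} .
\]
It follows that $\int_{B_r}v(t)\le C(\tau/t)^q\mu\tau$. For a large constant $C_2$ we therefore have
\begin{equation}\label{eq:t2}
\int_{B_r}v(t_2)\le c_3\mu\tau,\qquad t_2=C_2\tau .
\end{equation}

\step{Step 4: Positivity.}
By \eqref{eq:t1} and \eqref{eq:t2}, there is a time $t\in(t_1,t_2)$ at which the nonnegative function $-\Dp v(t)=-\partial_tv(t)$ has integral at least $c\mu$ over $B_r$. For $|x|\le r$, the lower bound in \eqref{eq:KM} with $R=3r$ gives
\[
v(x,t)\ge c(r^{p-n}\mu)^q=cm^q\psi(r)=cc_1a\gamma(r).
\]
Since $v$ is nonincreasing in time, this bound holds at all times up to $t_1\approx a^{2-p}T(r)$.
\end{proof}

\subsection{Adding the gains}

\begin{theorem}[Regularity]\label{thm:reg}
Assume \eqref{eq:hyp}, and suppose that $\sum_j\omega_j(K)=\infty$ for every $K>0$. Then the origin is a regular boundary point of $\Theta_\varphi$.
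\end{theorem}

\begin{proof}
Let $g\in C(\partial\Theta_\varphi)$. We may assume that $g(0,0)=0$, and we put $A=\max|g|$. Fix $a>0$. Since $|t|\le\varphi(x)$ on $\partial\Theta_\varphi$, there is $\delta\in(0,1)$ such that $g\ge-a$ where $|x|\le\delta$. Take $K=a^{p-2}/c_*$ and write $\omega_j=\omega_j(K)$.

\step{Step 1: Selection of scales.}
The indices with $10r_j>\delta$ contribute a finite amount to the series. Indeed, by Lemma~\ref{lem:body}(b) and (e), $r_j\to0$ if $p\ge2$, while $\omega_j^{2-p}\le pKs_j(10/\delta)^p$ for these indices if $p<2$. We discard them, and divide the others into groups according to the interval $(10^{-k-1},10^{-k}]$ that contains $r_j$.

Let $i<j$ be in the same group. If $p\ge2$, parts (b) and (c) of Lemma~\ref{lem:body} give $\omega_j\le C\omega_i$. Part (e) then gives $s_j\ge cs_i$, so $j-i\le C$. If $p<2$, parts (b) and (e) give
\[
Ks_j\omega_j^{p-2}\approx T_j(r_i)\gamma_j(r_i)^{p-2}\approx\int_0^{r_i}\Bigl(\frac{\psi_j(\rho)}{\psi_j(r_i)}\Bigr)^{2-p}\rho^{p-1}d\rho .
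\]
By part (c), the right-hand side is at least $cKs_i\omega_i^{p-2}$. Hence $\omega_j\le C2^{-(j-i)/(2-p)}\omega_i$.

In both cases, the sum over a group is at most $C$ times its first term. We keep only the first index of each group, and then only the groups with $k$ of a suitable parity. This produces indices $j_1,j_2,\dots$ with
\[
10r_{j_1}\le\delta,\qquad 10r_{j_{i+1}}\le r_{j_i},\qquad\sum_i\omega_{j_i}=\infty .
\]

\step{Step 2: Pasting.}
Let $v_i$ be given by Lemma~\ref{lem:life} for $F_{j_i}$, $a$ and $r_{j_i}$, and put $u_i(x,t)=v_i(x,t+s_{j_i})$. By \eqref{eq:hyp}, $\Theta_\varphi$ does not meet $F_j\times(-\infty,-s_j]$. Thus $u_i$ is $p$-parabolic in $\Theta_\varphi\cap\{|x|<10r_{j_i}\}$. By the choice of $K$, we have $u_i\ge c_*a\omega_{j_i}$ for $|x|\le r_{j_i}$ and $t\le0$.

Set $b_0=0$, $b_i=b_{i-1}+c_*a\omega_{j_i}$, $Z_0=0$, and
\[
Z_i=\begin{cases}\max\{Z_{i-1},\,b_{i-1}+u_i\},&|x|<10r_{j_i},\\ Z_{i-1},&|x|\ge10r_{j_i}.\end{cases}
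\]
Then $Z_i\ge b_i$ for $|x|\le r_{j_i}$. On $|x|=10r_{j_i}$ we have $u_i=0$ and $Z_{i-1}\ge b_{i-1}$. By induction and Proposition~\ref{prop:comp}(b), each $Z_i$ is therefore continuous and $p$-subparabolic in $\Theta_\varphi$. Moreover, $Z_i\le b_{i-1}+a$, and $Z_i=0$ for $|x|\ge\delta$.

\step{Step 3: The boundary limit.}
Let $i$ be the first index with $b_i>A$. The function $Z_i-A-2a$ is at most $-a$ everywhere and at most $-A$ for $|x|\ge\delta$, so it belongs to $\mathcal L_g$. It is at least $-2a$ near the origin. Since $a$ was arbitrary, $\liminf\lH g\ge0$ at the origin. The same argument for $-g$ gives $\limsup\uH g\le0$. As $\lH g\le\uH g$, both limits are zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition is necessary by Theorem~\ref{thm:irr} and sufficient by Theorem~\ref{thm:reg}.
\end{proof}

\section{Consequences of the test}\label{sec:examples}

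\subsection{Round holes}

\begin{proof}[Proof of Corollary~\ref{cor:round}]
Take $F_j=E(s_j)$ and put $z_j=z(s_j)$. Let $\gamma$ and $T$ belong to the unit ball. By \eqref{eq:scale}, $\omega_j(K)=\gamma(\xi_j)$, where $T(\xi_j)=Kz_j$. Since $V(\xi)=|B_1|(1+\xi)^n$,
\[
\gamma(\xi)\approx(1+\xi)^{-(n-p)q}\quad(p<n),\qquad \gamma(\xi)\approx\frac1{\log(2+\xi)}\quad(p=n).
\]
Thus $T(\xi)\approx\xi^p$ for $\xi\le1$. For $\xi\ge1$, the identity $p-(n-p)(2-p)q=\lambda q$ shows that $T(\xi)$ is comparable to
\[
1,\qquad\log(1+\xi),\qquad\xi^{\lambda q},\qquad\xi^n\log^{n-2}(2+\xi)
\]
in cases (a), (b), (c) and (d), respectively.

In case (a), $\omega_j(K)=0$ if $Kz_j\ge C$, and $\omega_j(K)\ge c$ if $Kz_j\le c$. So the series diverges for all $K$ exactly when $\liminf z_j=0$. In the other three cases we obtain, respectively,
\begin{gather*}
ce^{-CKz_j}\le\omega_j(K)\le Ce^{-cKz_j},\\
\omega_j(K)\approx(1+Kz_j)^{-\frac{n-p}\lambda},\qquad
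\omega_j(K)\approx\frac1{\log(2+Kz_j)} .
\end{gather*}
Since $\zeta$ is nondecreasing, $z_j/2\le z(s)\le2z_{j+1}$ for $s_{j+1}\le s\le s_j$. This converts the conditions on $(z_j)$ into those stated.
\end{proof}

\subsection{Anisotropic powers}

\begin{proof}[Proof of Corollary~\ref{cor:aniso}]
For $p>n$, both inequalities hold and the origin is regular. Let $p\le n$, and allow constants to depend on $\theta$ and the $l_i$. Condition \eqref{eq:hyp} holds for the boxes $F_j$ with half-sides $cs_j^{1/l_i}$. Write $s=s_j$, and let $\psi,I,\gamma,T$ belong to $s^{-1/p}F_j$. Then $\omega_j(K)=\gamma(\xi)$, where $T(\xi)=K$.

The rescaled box has half-sides $\eps_i=cs^{1/l_i-1/p}$, and $V(\rho)\approx\prod_i(\eps_i+\rho)$. Hence there is $\eta>0$ such that
\begin{equation}\label{eq:box}
\frac{\psi(\rho)}{\psi(1)}\approx\rho^{(p-k_0)q}(1+\rho)^{(k_0-k_1)q}\qquad\text{for }s^\eta\le\rho\le s^{-\eta},
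\end{equation}
and the upper bound also holds for $\rho<s^\eta$.

\step{Case 1: $k_0>p$.}
Since $I(s^{\eta/2})\ge c\psi(s^\eta)$, we have $\gamma(s^{\eta/2})\le Cs^{\eta(k_0-p)q/2}$. This bounds $\omega_j$ if $\xi\ge s^{\eta/2}$. Suppose that $\xi<s^{\eta/2}$. For $p\le2$ this is impossible when $j$ is large, because $T(\xi)\le C\xi^p$. For $p>2$ it gives $K\omega_j^{p-2}\le Cs^{p\eta/2}$. The series therefore converges.

\step{Case 2: $k_0=p$.}
Then $p\ge2$, so both inequalities in the corollary hold. Let $\eps=\min_i\eps_i$. We have $I(\eps)\le C\psi(\eps)$, and $\psi\le C\psi(1)$ on $(0,1]$. Hence $I(1)\le Cj\psi(1)$. Since $\xi^p\le CK$, we get $\omega_j(K)\ge c_K/j$, and the series diverges.

\step{Case 3: $k_0<p$.}
By \eqref{eq:box}, $\gamma\approx1$ on $(0,1]$. On $[1,s^{-\eta}]$,
\[
\gamma(\rho)\approx\gamma_*(\rho):=\frac{\rho^{(p-k_1)q}}{1+\int_1^\rho\sigma^{(p-k_1)q-1}d\sigma},
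\]
and $\gamma_*$ does not depend on $j$. The integral $\int_1^\infty\gamma_*^{2-p}\rho^{p-1}d\rho$ is finite exactly when $k_1(2-p)>p$, that is, when $p<2k_1/(k_1+1)$.

If the integral is infinite, then $\xi$ stays bounded as $j\to\infty$ for each $K$, and $\omega_j(K)\ge c_K$ for large $j$. If it is finite, then $k_1>p$, and $T(s^{-\eta})<K$ for a large $K$ independent of $j$. In that case $\omega_j(K)\le Cs^{\eta(k_1-p)q}$, which is summable.
\end{proof}

\subsection{The capacity criterion for $p\le p_*$}\label{sec:fail}

For a compact subset $\mathcal K$ of a cylinder $Q$, let $u$ be the balayage of $a\mathbf 1_{\mathcal K}$. This is the lower semicontinuous regularization of the infimum of its nonnegative $p$-superparabolic majorants. It is a weak supersolution with $0\le u\le a$, it equals $a$ in the interior of $\mathcal K$, and it vanishes at times before $\mathcal K$. The measure $\mu=\partial_tu-\Dp u$ is supported in $\mathcal K$, and $\capa_a(\mathcal K,Q)=\mu(\mathcal K)$; see \cite{MS25} and \cite[Section~3]{AP26b}.

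\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $(\mathcal K,Q)$ be the pair in \eqref{eq:AP}, and write $s=s_j$. Suppose that $B(x_0,4\rho)\subset B_{8Lr}$, and put $y=s/\rho^p$. The Caccioppoli inequality for $a-u$ gives
\[
\int_{-9s/2}^0\int_{B(x_0,2\rho)}|\nabla u|^p\,dx\,dt\le C_a\rho^n(1+y).
\]
Take cutoffs $\eta\in C_0^\infty(B(x_0,2\rho))$ and $\chi\in C_0^\infty(-9s/2,0)$ with values in $[0,1]$, such that $\eta=1$ on $\overline B(x_0,\rho)$ and $|\nabla\eta|\le C/\rho$. Testing with $\eta\chi$ and using H\"older's inequality, we get
\begin{equation}\label{eq:test}
\Bigl|\int\eta\chi\,d\mu+\iint u\eta\chi'\,dx\,dt\Bigr|\le C_a\rho^n(y^{1/p}+y).
\end{equation}

\step{Case 1: $p=p_*$.}
Take the soda can \eqref{eq:loglog} with $\alpha=1/2$. The origin is regular, and $z(s)\to\infty$ as $s\to0$. Values of $h$ for which $r\ge1$ satisfy $h\le s^{1/(2-p)}$.

Suppose that $r<1$. Then $\mathcal K\subset\overline B_\rho\times[-4s,-2s]$ with $\rho=\zeta(4s)$, and $y\to\infty$ as $j\to\infty$. For large $j$ we have $\rho\le r$, since $r^p\ge a^{p-2}s$. Use \eqref{eq:test} with $x_0=0$, $\chi=1$ on $[-4s,-2s]$ and $\int|\chi'|=2$. Since $n>p$,
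\[
\mu(\mathcal K)\le C_a\rho^n(1+y)=C_as^{n/p}y^{-n/p}(1+y)=o(s^{n/p}),
\]
uniformly in $h$. But $hr^n=s^{n/p}$ when $p=p_*$, so \eqref{eq:AP} fails. Thus $\Omega_a(j)\le s_j^{1/(2-p)}$ for all large $j$.

\step{Case 2: $p<p_*$.}
Put $\rho_i=2^{-i}i^{-1/n}/10$ and
\[
S=\{0\}\cup\bigcup_{i\ge1}\overline B(2^{-i}e_1,\rho_i),\qquad\Theta=(B_1\setminus S)\times(-1,1).
\]
By subadditivity of elliptic capacity, the $i$th term of the elliptic Wiener series of $S$ at $0$ is at most $Ci^{-(n-p)q/n}$. This is summable because $(n-p)q>n$. So $0$ is irregular for $\Dp$ in $B_1\setminus S$ by \cite{KM94}, and the origin is irregular for $\Theta$ by \cite[Theorem~3.9]{BBGP15}.

For large $j$, take $h=\kappa/j$ with $\kappa\in(0,1)$, and choose $i$ such that $r/4<2^{-i}\le r/2$. Since $r\ge2^{-j/p}$, we have $i\le j$, and hence $\rho_i^n\ge cr^n/j$. With $x_0=2^{-i}e_1$ and $\rho=\rho_i$, it follows that $y\le Cj^{p/n-(2-p)}\to0$.

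In \eqref{eq:test}, let $\chi$ increase to $1$ before time $-4s$, while $u=0$. Let it decrease to $0$ within $(-4s,-2s)$, while $u=a$ on $B(x_0,\rho)$. For large $j$ this gives
\[
\mu(\mathcal K)\ge\tfrac12a|B_\rho|\ge car^n/j .
\]
If $\kappa<ca/C_*$, then \eqref{eq:AP} holds. Hence $\Omega_a(j)\ge\kappa/j$ for all large $j$.
\end{proof}

\appendix

\section{Technical estimates for Section~\ref{sec:prelim}}\label{app}

\subsection{Potentials in balls and slabs}

\begin{proof}[Proof of Lemma~\ref{lem:slab}]
By scaling we may take $R=1$. Write $Y=Y^1\nu$, and note that $W^2\nu\le W^1\nu+CY$.

If $D=B_{10}$, then $f$ lies below the potential $\tilde f$ of $\nu$ in $B_{20}$. For $x\in D$, \eqref{eq:weak} gives $\inf_{B(x,1)}\tilde f\le C\|\nu\|_1^q\le CY$. The claim follows from \eqref{eq:KM}.

Now let $D$ be a slab and $p\ge2$. The number $X=\sup_x\int_{B(x,1)}f$ is finite, since $f\in L^p$. Fix $x$ and $N\ge2$, and put $U=B(x,N)\cap D$. Let $v$ be $p$-harmonic in $U$ with $f-v\in W_0^{1,p}(U)$. Then $0\le v\le f$, and the zero extension of $v$ is a subsolution in $B(x,N)$. The set $U$ is covered by $CN^{n-1}$ unit balls. Thus the local bound for subsolutions \cite[Chapter~3]{HKM93} gives
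\[
\sup_{B(x,1)}v\le CN^{-n}\int_Uf\le CX/N .
\]
Test the difference of the equations with $\min\{f-v,k\}$. Since $p\ge2$,
\[
\int_U|\nabla\min\{f-v,k\}|^p\le Ck\int_U\nu\le C_NkY^{p-1}.
\]
The Sobolev inequality with exponent $pn/(n-1)$ yields
\[
|U\cap\{f-v\ge k\}|\le C_N(Y/k)^{(p-1)n/(n-1)}.
\]
The exponent exceeds one, so $\int_U(f-v)\le C_NY$. Altogether $X\le CX/N+C_NY$, and a fixed large $N$ gives $X\le CY$.

If $|x\cdot e|\le5$, the claim now follows from \eqref{eq:KM}. Otherwise $f$ is a subsolution in $B(x,1)$, and $f(x)\le CX\le CY$.
\end{proof}

\subsection{Estimates for bodies}

We use the Brunn--Minkowski inequality and John's theorem; see \cite{Sch14}.

\begin{proof}[Proof of Lemma~\ref{lem:body}]
(a) The function $g(x)=|F^\sigma\cap B(x,\rho)|$ is even and has integral $V(\sigma)|B_\rho|$. By Brunn--Minkowski, $g^{1/n}$ is concave on its support $F^{\sigma+\rho}$. Hence $g\le g(0)$ everywhere, and $g\ge2^{-n}g(0)$ on $\frac12F^{\sigma+\rho}$. Integration gives $V(\sigma)\rho^n\approx g(0)V(\sigma+\rho)\approx g(0)V(\rho)$.

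\smallskip
(b) We have
\begin{equation}\label{eq:invgamma}
\frac1{\gamma(r)}=\int_0^r\frac{\psi(\sigma)}{\psi(r)}\frac{d\sigma}\sigma=\int_0^1\Bigl(\frac{\theta^pV(r)}{V(\theta r)}\Bigr)^q\frac{d\theta}\theta\ge\frac1{pq}.
\end{equation}
As $V$ has nonnegative coefficients, $\log V$ is a convex function of $\log r$. So $V(r)/V(\theta r)$ is nondecreasing in $r$, and $\gamma$ is nonincreasing. By \eqref{eq:doubling}, $I(2r)\le CI(r)$ and $\psi(r)\le C\psi(2r)$, which gives $\gamma(r)\le C\gamma(2r)$.

\smallskip
(c) By (a), $\tilde V(\sigma)/\tilde V(r)\le CV(\sigma)/V(r)$. This is the first claim, and \eqref{eq:invgamma} gives the second.

\smallskip
(d) Let $\zeta_1\le\dots\le\zeta_n$ be the semi-axes of the John ellipsoid of $F$, so that $V(r)\approx\prod_i(\zeta_i+r)$. For $\rho\le r\le\zeta_2$ we have $V(\rho)\ge c(\rho/r)V(r)$, and hence $\psi(\rho)\le C(\rho/r)\psi(r)$. Therefore $\gamma\ge\gamma_0(n,p)$ on $(0,\zeta_2]$. If $\gamma(r)<\gamma_0$, then $r>\zeta_2$, and $V(\rho)\ge c(\rho/r)^2V(r)$ for $\rho\ge r$. This is the required decay.

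\smallskip
(e) Let $p\ge2$. Part (b) gives $T(r)\approx\gamma(r)^{2-p}r^p$. Since $q\le1$,
\[
M(r)=\int_0^r\rho^{pq-1}V(\rho)^{1-q}d\rho\approx r^{pq}V(r)^{1-q}=r^p\psi(r)^{2-p},
\]
and so $MI^{p-2}\approx T$.

Let $p<2$. Monotonicity of $\gamma$ gives $\gamma(r)^{2-p}r^p\le pT(r)$, and monotonicity of $I$ gives
\[
M(r)I(r)^{p-2}=\int_0^r\Bigl(\frac{\psi(\rho)}{I(r)}\Bigr)^{2-p}\rho^{p-1}d\rho\le T(r).
\]
For the converse, put $r'=\min\{r,\zeta_2\}$. The proof of (d) shows that $\int_{\zeta_2}^\infty\psi\,d\rho/\rho\le C\psi(\zeta_2)\le CI(\zeta_2)$. Hence $I(\rho)\approx I(r)$ for $r'/2\le\rho\le r$. Since $\gamma\approx1$ on $(0,r']$,
\[
T(r)\le C\int_{r'/2}^r\gamma(\rho)^{2-p}\rho^{p-1}d\rho\le CM(r)I(r)^{p-2}.
\]

\smallskip
(f) Let $\alpha=q-1/n$, which is positive because $p\le n$. For $\rho\le R$, use $pq=q+1$ and $\rho/R\le(V(\rho)/V(R))^{1/n}$ to get
\[
\frac{\psi(\rho)}{\psi(R)}\le\Bigl(\frac\rho R\Bigr)^q\Bigl(\frac{V(R)}{V(\rho)}\Bigr)^\alpha .
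\]
Integration gives $G^R(\sigma)\le C\psi(R)(V(R)/V(\sigma))^\alpha$ for $\sigma\le R$. If the set in (f) is nonempty, it equals $\{d<\sigma\}$ for some $\sigma\le R$ with $G^R(\sigma)=X\psi(R)$. Its measure is then at most $V(\sigma)\le CV(R)X^{-1/\alpha}$. We take $\beta=1/\alpha-(p-1)>0$.
\end{proof}

\end{document}
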